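\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\set}[1]{\{ #1\}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\kK}{\mathbf{k}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\pP}{\mathbf{p}}
\newcommand{\qQ}{\mathbf{q}}
\newcommand{\vV}{\mathbf{v}}
\newcommand{\wW}{\mathbf{w}}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\oO}{\mathbf{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Ends of Self-shrinkers via Planar Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of L.~Wang's theorem that the ends of a self-shrinker in $\Real^3$ of finite topology are asymptotically conical or cylindrical. The proof works with planar slices of the end. It needs neither weak flows nor an a priori pointwise curvature bound.
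\end{abstract}
\maketitle

\section{Introduction}
In this paper a \emph{self-shrinker} is a smooth, properly embedded surface $\Sigma\subset\Real^3$ without boundary on which
\begin{equation}\label{ShrinkerEqn}
H=\tfrac12\,\xX\cdot\nN.
\end{equation}
Here $\nN$ is a unit normal, $A=\nabla\nN$ is the second fundamental form, and $H=\operatorname{tr}A$. Equation \eqref{ShrinkerEqn} says that $\set{\sqrt{-t}\,\Sigma}_{t<0}$ is a mean curvature flow. Such flows appear as blowups at singularities; see \cite{H,IlmanenSing}.

Let $\mathbb{S}^1\subset\Real^2$ be the circle of radius $\sqrt2$ about the origin, and let $\Real_\vV\times\mathbb{S}^1$ be the cylinder of that radius about the line spanned by $\vV\neq\oO$. A \emph{regular cone} is the cone, without its vertex, over a smooth embedded curve in the unit sphere. Our purpose is to give a simpler proof of the following theorem, which was conjectured by Ilmanen \cite{IlmanenLec} and proved by Wang \cite{Wa}.

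\begin{thm}\label{MainThm}
Let $M$ be an end of a noncompact self-shrinker in $\Real^3$ of finite topology. Then one of the following occurs as $\tau\to+\infty$:
\begin{enumerate}
\item\label{RegCone} $\tau^{-1}M$ converges in $C^\infty_{loc}(\Real^3\setminus\set{\oO})$ to a regular cone.
\item\label{Cylinder} For some $\vV\neq\oO$, $M-\tau\vV$ converges in $C^\infty_{loc}(\Real^3)$ to $\Real_\vV\times\mathbb{S}^1$.
\end{enumerate}
In both cases the convergence has multiplicity one.
\end{thm}

\begin{rem}
Removing a bounded piece of $M$ affects neither conclusion. We therefore assume throughout that $M$ is a closed subset of $\Sigma\cap\set{|\xX|>2}$ diffeomorphic to $\mathbb{S}^1\times[0,+\infty)$. The topology of the rest of $\Sigma$ plays no role.
\end{rem}

The proof in \cite{Wa} (see also \cite{WaGeo}) begins with the tangent flows of $\sqrt{-t}\,M$ at time $0$. These are shown to be multiples of planes or cylinders by means of White's stratification \cite{WhStrata} and Ilmanen's smoothness theorem \cite{IlmanenSing}, and the multiplicity is shown to be well defined by \cite{BW}. The longest step improves weak convergence to $C^1$ convergence along a sequence of scales. It consists of a bootstrap argument for graphical regions, which starts from Song's linear curvature bound \cite{Song} and hence relies on the L\'opez--Ros theorem \cite{LR}. A topological argument then separates the sheets, and a Harnack argument due to White rules out multiple planes.

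Sun and Zhichao Wang \cite[Appendix A]{SW} adapted this proof to finite genus. Bamler and Kleiner \cite{BK} obtained the conclusion for tangent flows of bounded almost regular flows, as an application of their solution of the multiplicity one conjecture. For closed surfaces at the first singular time, that conjecture has a second proof by Sun, Zhihan Wang and Xue \cite{SWX}.

We use none of the results in the last two paragraphs. The outside input is the area bound for self-shrinkers, the classification of simple closed shrinking curves, and the local regularity theorem for smooth flows; see Proposition \ref{KnownProp}. The simplification comes from proving $C^1$ convergence only for curves. Given a unit vector $\vV$, write $\xX=(\yY,z)\in\Real^2\times\Real$ with $z=\xX\cdot\vV$, and consider the slices
$$
\Gamma_a=\set{\yY\in\Real^2\colon(\yY,a)\in M}.
$$

\begin{thm}\label{SliceThm}
For each unit vector $\vV$ there are heights $a_i\in(2^i,2^{i+1})$, defined for large $i$, for which one of the following holds:
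\begin{enumerate}
\item The slices $\Gamma_{a_i}$ leave every compact set.
\item Every subsequence of $\Gamma_{a_i}$ has a further subsequence that converges in $C^1_{loc}$, with multiplicity one, to a line through the origin.
\item\label{CircleCase} The slices $\Gamma_{a_i}$ converge in $C^1_{loc}$, with multiplicity one, to $\mathbb{S}^1$.
\end{enumerate}
\end{thm}

The argument runs as follows. In Section \ref{EstSec} we show that the Gaussian-weighted flux of $\nabla z$ through $\Gamma_a$ is monotone in $a$. This is an analogue for slices of Huisken's formula \cite{H}, with height in the role of time as in \cite{IlmanenElliptic,WaGeo}. We combine it with Ilmanen's local Gauss--Bonnet estimate, reproved in Appendix \ref{GBApp}, and with the equation for $\nN\cdot\vV$. It follows that most slices solve the equation of shrinking curves up to an error that is small in $L^1$. Since that equation is an ordinary differential equation, this is enough for $C^1$ convergence with some multiplicity $m$ (Section \ref{SliceSec}).

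In Section \ref{SheetSec} we prove $m\le1$. The topological argument of \cite[Section 4]{Wa} turns out to need only slices, and it gives $m$ disjoint sheets in a solid half-cylinder. An elliptic maximum principle shows that two such sheets cannot approach each other. In Section \ref{MainSec} we deduce Theorem \ref{MainThm} by local regularity.

\section{Integral estimates along a ray}\label{EstSec}

\subsection{Background}
We write $D$ for the Euclidean derivative and $\nabla$, $\dive$, $\Delta$ for the operators of $M$. Integrals are taken with respect to length or area, and $B_R\subset\Real^2$ is the open disk of radius $R$ about the origin. The following results are standard.

\begin{prop}\label{KnownProp}
\leavevmode
\begin{enumerate}
\item\label{Area} \textup{(\cite[Theorem 1.1]{DX} or \cite[Theorem 1.3]{CZ}, with \cite{H}.)} A self-shrinker has bounded area ratios: its area in any ball of radius $r$ is at most $Cr^2$, with $C$ independent of the ball.
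\item\label{Curve} \textup{(\cite{AL}.)} The only simple closed plane curve whose curvature vector satisfies $\kK+\frac12\yY^\perp=\oO$ is $\mathbb{S}^1$.
\item\label{Reg} \textup{(\cite{B,WhReg}; see also \cite[Chapter 5]{Ec}.)} Let $\set{M_t}_{t_0<t<0}$ be a smooth mean curvature flow of surfaces properly embedded in a neighborhood of $\vV\in\Real^3$, with uniformly bounded area ratios. Let $S$ be a self-shrinker or the empty set. Suppose that for some sequence $\tau_k\to+\infty$ and all $t<0$,
$$
\tau_k\big(M_{t/\tau_k^2}-\vV\big)\to\sqrt{-t}\,S
$$
as Radon measures, with multiplicity one. Then this convergence holds in $C^\infty_{loc}(\Real^3)$. If $S$ is a plane or is empty, then in some neighborhood of $\vV$ the surfaces $M_t$ converge smoothly with multiplicity one, as $t\to0^-$, to a smooth properly embedded surface, possibly empty.
\end{enumerate}
\end{prop}

Until Section \ref{MainSec} we fix a unit vector $\vV$ and put $u=\nN\cdot\vV$. Then $\nabla z=\vV-u\nN$, so
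\begin{equation}\label{BasicEqn}
|\nabla z|^2+u^2=1,\qquad \nabla u=A(\nabla z,\cdot),\qquad 2H=\yY\cdot\nN+zu.
\end{equation}
In particular $0\le1-|\nabla z|\le u^2$. Let $\cL=\Delta-\frac12\xX\cdot\nabla$. The identities $\Delta\xX=-H\nN$ and $\Delta\nN=\nabla H-|A|^2\nN$, together with \eqref{ShrinkerEqn}, give the familiar equations (cf.\ \cite{CM})
\begin{equation}\label{DriftEqn}
\cL\xX=-\tfrac12\xX,\qquad \cL u=-|A|^2u.
\end{equation}

\subsection{Flux and curvature}
Call $a$ a \emph{regular height} if $a>\max_{\partial M}|z|$ and $a$ is a regular value of $z|_M$. Almost every large number is a regular height. For such $a$, the slice $\Gamma_a$ is a smooth properly embedded $1$-manifold without boundary. We identify it with $M\cap\set{z=a}$ and define a measure $\sigma_a$ on $\Real^2$ by
$$
\sigma_a(f)=\int_{\Gamma_a}f\,|\nabla z|.
$$
For $R\ge2$ let
$$
Q=Q(a,R)=M\cap\set{|\yY|\le R,\ a/R\le z\le Ra}.
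$$
The symbols $O$ and $o$ refer to $a\to+\infty$ with $R$ fixed, and constants $C$ do not depend on $a$. Since $Q$ is covered by $O(a)$ unit balls, its area is $O(a)$.

\begin{lem}\label{FluxLem}
Let $\rho=\mathrm{e}^{-|\yY|^2/4}$. For regular heights $a<b$,
\begin{equation}\label{FluxEqn}
\sigma_a(\rho)=\sigma_b(\rho)+\frac12\int_{M\cap\set{a<z<b}}zu^2\rho<+\infty.
\end{equation}
Moreover, for each $R\ge2$ and each $C^1$ function $f=f(\yY)$,
\begin{equation}\label{TiltEqn}
\int_Qu^2=o(a^{-1}),\qquad\int_QH^2=O(a),\qquad\int_Q|\dive(f\nabla z)|=o(1).
\end{equation}
\end{lem}
\begin{proof}
As $Df\cdot\vV=0$ and $\Delta z=-Hu$,
\begin{equation}\label{DivEqn}
\dive(f\nabla z)=-u\,(Df\cdot\nN+fH).
\end{equation}
Replacing $f$ by $f\rho$ and using \eqref{BasicEqn}, we get
$$
\dive(f\rho\nabla z)=-\tfrac12zu^2f\rho-u\rho\,Df\cdot\nN.
$$
Integrate this over $M\cap\set{a<z<b}$, where $\rho$ is integrable by the area bound. Let $f$ increase to $1$ through cutoff functions with $\sup|Df|\to0$. This gives the equality in \eqref{FluxEqn}. By the coarea formula $\sigma_a(\rho)$ is finite for almost every regular height, and hence, by the equality, for all of them.

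Thus $zu^2\rho$ is integrable over $M\cap\set{z>0}$. Its integral over $Q$ therefore tends to $0$, which is the first estimate in \eqref{TiltEqn}. The second follows because $2|H|\le R+Ra|u|$ on $Q$. The third follows from the first two by \eqref{DivEqn} and the Cauchy--Schwarz inequality.
\end{proof}

By the last estimate and the divergence theorem, the measures $\sigma_a$ vary slowly. Namely, for $f\in C^1_c(\Real^2)$ and $R\ge2$, and with $a,b$ ranging over regular heights,
\begin{equation}\label{SlowEqn}
\lim_{a\to+\infty}\ \sup_{a/R\le b\le Ra}|\sigma_b(f)-\sigma_a(f)|=0.
\end{equation}

\begin{lem}\label{CurvLem}
For each $R\ge2$,
$$
\int_Q|A|^2=O(a)\quad\text{and}\quad\int_Q|\nabla u|=O(a^{2/3}).
$$
\end{lem}
\begin{proof}
Fix a smooth cutoff function $\psi_0$ with values in $[0,1]$ such that $\psi=\psi_0(\yY,z/a)$ equals $1$ on $Q$ and vanishes on $M\setminus Q(a,2R)$. Then $|D\psi|$, $|D^2\psi|$ and $|\xX\cdot D\psi|$ are bounded independently of $a\ge1$. The first estimate follows from Lemma \ref{GBLem} and \eqref{TiltEqn}.

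For the second, let $0<\delta\le1$ and $g=(u^2+\delta^2)^{1/2}$. Then $g\le2$ and $|\nabla g|\le|A|$. By \eqref{DriftEqn},
$$
\cL g=\delta^2g^{-3}|\nabla u|^2-g^{-1}u^2|A|^2\ge\delta^2g^{-3}|\nabla u|^2-|A|^2.
$$
By \eqref{ShrinkerEqn}, the tangential part $\xX^\top$ of $\xX$ satisfies
$$
\dive(\psi\xX^\top)=\xX\cdot D\psi-2H\,\nN\cdot D\psi+2\psi(1-H^2).
$$
Integration by parts now gives
$$
\int_M\psi\,\cL g=\int_M\Big(\tfrac12g\dive(\psi\xX^\top)-\nabla\psi\cdot\nabla g\Big)\le C\int_{Q(a,2R)}(1+|A|^2)\le Ca.
$$
Hence $\int_Q\delta^2g^{-3}|\nabla u|^2\le Ca$, with $C$ independent of $\delta$. Since $g^3\le4(u^2+\delta^3)$, the Cauchy--Schwarz inequality and \eqref{TiltEqn} yield
$$
\Big(\int_Q|\nabla u|\Big)^2\le Ca\delta^{-2}\int_Qg^3\le Ca\delta^{-2}\big(a^{-1}+\delta^3a\big).
$$
Take $\delta=a^{-2/3}$.
\end{proof}

\section{Convergence of slices}\label{SliceSec}
In this section we prove Theorem \ref{SliceThm} apart from the assertion on multiplicity. A \emph{model curve} is $\mathbb{S}^1$ or a line through the origin. Note that any two distinct model curves cross transversally.

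We say that properly embedded $1$-manifolds $\Gamma^i\subset\Real^2$ \emph{converge to a model curve $\gamma$ with multiplicity $m\ge0$} if the following holds for each $R\ge2$. For large $i$, the set $\Gamma^i\cap\bar B_R$ has exactly $m$ components, and these are normal graphs over subsets of $\gamma$ whose $C^1$ norms tend to $0$. The components are then closed curves if $\gamma=\mathbb{S}^1$, and arcs with endpoints on $\partial B_R$ if $\gamma$ is a line.

\begin{lem}\label{ODELem}
Let $\Gamma^i\subset\Real^2$ be smooth properly embedded $1$-manifolds without boundary. Suppose that for every $R$,
$$
\sup_i\cH^1(\Gamma^i\cap B_R)<+\infty\quad\text{and}\quad\int_{\Gamma^i\cap B_R}\big|\kK+\tfrac12\yY^\perp\big|\to0.
$$
Then a subsequence converges to a model curve with some multiplicity $m\ge0$.
\end{lem}
\begin{proof}
If the $\Gamma^i$ leave every compact set, take $m=0$. Otherwise, after passing to a subsequence, take any bounded sequence $\pP_i\in\Gamma^i$. Let $c_i\colon\Real\to\Gamma^i$ have unit speed and $c_i(0)=\pP_i$; it is periodic if the component of $\pP_i$ is closed. A closed component of length $\ell$ in $B_R$ satisfies $2\pi\le\int|\kK|\le R\ell/2+o(1)$, so the periods are bounded away from $0$. Therefore
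$$
c_i''+\tfrac12\big(c_i-(c_i\cdot c_i')c_i'\big)\to\oO\quad\text{in }L^1_{loc}(\Real).
$$
Integrate once and apply the Arzel\`a--Ascoli theorem. A subsequence of $c_i$ converges in $C^1_{loc}(\Real)$ to a unit speed solution $c$ of $\kK+\frac12\yY^\perp=\oO$. Transversal crossings persist under small $C^1$ perturbations, and $\Gamma^i$ is embedded. So $c$ has no transversal crossing with itself, or with any other limit obtained along the same subsequence.

We check that $c$ traces a model curve. Differentiating the equation shows that the signed curvature $k$ satisfies $k'=\frac12k\,c\cdot c'$, so $k\mathrm{e}^{-|c|^2/4}$ is constant. If the constant is $0$, then $c$ is a line through the origin. If not, then $c$ is bounded, because $|k|\le|c|/2$. In that case $c$ is not injective: otherwise $c_i$ would eventually be injective on any given compact interval, contrary to the length bound. All self-intersections of $c$ are tangential, so by uniqueness for the differential equation $c$ traces a simple closed curve. This curve is $\mathbb{S}^1$ by item \eqref{Curve} of Proposition \ref{KnownProp}.

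Fix a subsequence with one such limit $\gamma$. Distinct model curves cross, so every limit along a further subsequence, for any choice of $\pP_i$, also traces $\gamma$. Thus, for any $R$ and $T$, all unit speed paths of length $T$ in $\Gamma^i$ that meet $\bar B_R$ become uniformly $C^1$-close to paths in $\gamma$. If $\gamma$ is a line, it follows that each component of $\Gamma^i\cap\bar B_R$ is a small graph close to $\gamma\cap\bar B_R$. If $\gamma=\mathbb{S}^1$, each component is a closed curve that covers $\gamma$ under radial projection, and the covering has degree one because the curve is simple. In both cases, for large $i$, the number of components is the same in $\bar B_R$ as in $\bar B_2$. This number is bounded by the length hypothesis, so it is constant along a subsequence.
\end{proof}

\begin{prop}\label{SliceProp}
There are an integer $m\ge0$ and regular heights $a_i\in(2^i,2^{i+1})$, defined for large $i$, such that:
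\begin{enumerate}
\item\label{Vertical} $\int_{\Gamma_{a_i}\cap B_R}u^2\to0$ for every $R$.
\item\label{Subseq} Every subsequence of $\Gamma_{a_i}$ has a further subsequence that converges with multiplicity $m$ to a model curve $\gamma$. Along it, $\sigma_{a_i}\to m\,\cH^1\lfloor\gamma$.
\item\label{Type} If $m\ge1$, then these limits $\gamma$ are either all lines or all equal to $\mathbb{S}^1$.
\end{enumerate}
\end{prop}
\begin{proof}
On a slice at a regular height, let $\eE_1$ be a unit tangent and let $\eE_2=\nabla z/|\nabla z|$. The projection of $\nN$ to $\Real^2$ is normal to the slice and has length $|\nabla z|$. Also $\kK\cdot\nN=-A(\eE_1,\eE_1)=A(\eE_2,\eE_2)-H$. So \eqref{BasicEqn} gives
$$
|\nabla z|\,\big|\kK+\tfrac12\yY^\perp\big|=\big|(\kK+\tfrac12\yY)\cdot\nN\big|=\big|A(\eE_2,\eE_2)-\tfrac12zu\big|
$$
and
$$
|A(\eE_2,\eE_2)|\le(|\nabla z|+u^2)\,|A(\eE_2,\eE_2)|\le|\nabla u|+|u||A|.
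$$
Put $E_R(s)=\int_{\Gamma_s\cap B_R}\big(|\kK+\frac12\yY^\perp|+u^2\big)$. By the coarea formula, \eqref{TiltEqn}, Lemma \ref{CurvLem} and the Cauchy--Schwarz inequality,
$$
\int_a^{2a}E_R(s)\,ds\le\int_{Q(a,R)}\big(|\nabla u|+|u||A|+|zu|+u^2\big)=o(a).
$$
Hence, if $R_i\to+\infty$ slowly enough, there are regular heights $a_i\in(2^i,2^{i+1})$ with $E_{R_i}(a_i)\to0$. This gives item \eqref{Vertical}.

By \eqref{FluxEqn} the sequence $\sigma_{a_i}(\rho)$ is bounded. Since $1\le|\nabla z|+u^2$, the length of $\Gamma_{a_i}\cap B_R$ is bounded too, and Lemma \ref{ODELem} applies. Together with item \eqref{Vertical} it gives item \eqref{Subseq}, except that $m$ may still depend on the subsequence.

Suppose that $\Gamma_{a_{i_k}}$ and $\Gamma_{a_{i_k+1}}$ converge to $\gamma$ and $\gamma'$ with multiplicities $m$ and $m'$. As $a_i<a_{i+1}<4a_i$, \eqref{SlowEqn} gives $m\,\cH^1\lfloor\gamma=m'\,\cH^1\lfloor\gamma'$. So $m=m'$, and $\gamma=\gamma'$ unless $m=0$. It follows that, for all large $i$, the sets $\Gamma_{a_i}\cap\bar B_2$ and $\Gamma_{a_{i+1}}\cap\bar B_2$ have the same number of arcs and the same number of closed curves. Both numbers are thus eventually constant, which completes the proof of items \eqref{Subseq} and \eqref{Type}.
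\end{proof}

\section{Sheeting and multiplicity one}\label{SheetSec}
To finish the proof of Theorem \ref{SliceThm} we need two maximum principles, and both use ellipsoids as barriers. Let $P\colon\Real^3\to\Real^3$ be linear, with Hilbert--Schmidt norm $|P|$. By \eqref{DriftEqn}, $(\cL+1)|P\xX|^2=2|\nabla(P\xX)|^2$. Therefore
\begin{equation}\label{BarrierEqn}
(\cL+1)\big(1-|P\xX|^2\big)\ge1-2|P|^2\quad\text{and}\quad(\cL+1)\big(|\xX|^2-4\big)=0.
\end{equation}

The first lemma is a variant of a result of Song \cite{Song}; cf.\ \cite[Lemma 4.2]{Wa}.

\begin{lem}\label{DescentLem}
Let $b\ge3$ be a regular height, and let $\qQ\in\Gamma_b$ with $|\qQ|\le b$. There is a path in $M$ from $(\qQ,b)$ to $\partial M$ which, after its initial point, lies in
$$
\set{z<b,\ |\yY-z\qQ/b|<3}.
$$
\end{lem}
\begin{proof}
Let $P\xX=\big(\frac13(\yY-z\qQ/b),\,z/b\big)$ and $\eta=1-|P\xX|^2$. Then $|P|^2\le4/9$, so $(\cL+1)\eta>0$. The ellipsoid $\set{\eta>0}$ is contained in the stated region. At $(\qQ,b)$ we have $\eta=0$ and $\nabla\eta=-2\nabla z/b\neq\oO$. So a short path from this point enters a component $U$ of $M\cap\set{\eta>0}$, and it suffices to show that $U$ meets $\partial M$.

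Suppose it does not. The function $w=|\xX|^2-4$ is positive on $M$, and $\eta/w$ attains its maximum over the compact set $\bar U$ at a point of $U$. At that point \eqref{BarrierEqn} gives
$$
0\ge w\Delta(\eta/w)=\cL\eta-(\eta/w)\cL w=(\cL+1)\eta>0,
$$
a contradiction.
\end{proof}

The second lemma is an elliptic relative of Ilmanen's localized avoidance principle; see \cite[Theorem C.3]{CCMS}. The inequality \eqref{TwoPointEqn} in its proof is akin to the inequality for the separation of sheets in \cite{BK}.

\begin{lem}\label{AvoidLem}
Let $a$ be a regular height, and let $N_1$, $N_2$ be distinct components of $M\cap\set{|\yY|<7,\ z\ge a}$. Then $d=\dist(\cdot,N_2)$ has a positive lower bound on $N_1\cap\set{|\yY|\le2,\ z\ge a+1}$.
\end{lem}
\begin{proof}
The set $N=N_1\cap\set{|\yY|\le5,\ z\ge a+1}$ is closed in $\Real^3$. The closed unit ball about any point of $N$ meets $N_2$ in a compact set. So $d>0$ on $N$, and wherever $d<1$ on $N$ the distance is attained at an interior point of $N_2$. Choose $\epsilon_0\in(0,\frac12)$ such that $d>\epsilon_0$ on the compact set $N\cap\set{z=a+1}$.

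For $0<\delta\le\frac15$ let $\eta=1-|\yY|^2/25-\delta^2z^2$. By \eqref{BarrierEqn}, $(\cL+1)\eta\ge\frac{19}{25}>\frac34$. Thus
\begin{equation}\label{EtaEqn}
\cL\eta+\tfrac14\eta>0\quad\text{and}\quad|\nabla\eta|\le\tfrac25\qquad\text{where }\eta>0.
\end{equation}
We claim that $d\ge\epsilon_0\eta^2$ on $N\cap\set{\eta>0}$. The lemma follows from this as $\delta\to0$.

Suppose the claim fails. Since $N\cap\set{\eta\ge0}$ is compact, $d/\eta^2$ attains a minimum $\epsilon\in(0,\epsilon_0)$ over $N\cap\set{\eta>0}$ at some point $\pP$, where necessarily $z>a+1$ and $|\yY|<5$. Put $h=\epsilon\eta^2$, so that $d(\pP)=h(\pP)<1$, and let $\pP'\in N_2$ be a point nearest to $\pP$. The function $|\xX-\xX'|-h(\xX)$ on $M\times M$ has an interior local minimum at $(\pP,\pP')$. Hence the unit vector $\wW=(\pP-\pP')/|\pP-\pP'|$ is normal to $M$ at $\pP'$, and its tangential part at $\pP$ is $\nabla h$. Write $|\nabla h(\pP)|=\sin\theta$ with $\theta\in[0,\frac\pi2]$; by \eqref{EtaEqn}, $\sin\theta\le\frac12$. There are orthonormal bases $\eE_1,\eE_2$ of $T_\pP M$ and $\eE_1',\eE_2'$ of $T_{\pP'}M$ with
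$$
\eE_1=\cos\theta\,\eE_1'+\sin\theta\,\wW,\qquad\eE_2=\eE_2'.
$$
Adding the second derivatives along the geodesics of $M\times M$ in the directions $(\eE_1,\eE_1')$ and $(\eE_2,\eE_2')$, we find that at $\pP$,
$$
0\le\frac{(1-\cos\theta)^2}{h}+\wW\cdot\big((\Delta\xX)(\pP)-(\Delta\xX)(\pP')\big)-\Delta h.
$$
As $\Delta\xX=\frac12(\xX^\top-\xX)$, the middle term equals $\frac12\pP\cdot\nabla h-\frac12h$. Also $1-\cos\theta\le\sin^2\theta$. Therefore
\begin{equation}\label{TwoPointEqn}
\cL h+\tfrac12h\le\frac{|\nabla h|^4}{h}=4\epsilon\sin^2\theta\,|\nabla\eta|^2\le\epsilon|\nabla\eta|^2.
\end{equation}
This is impossible, since by \eqref{EtaEqn}
\[
\cL h+\tfrac12h=2\epsilon\eta\big(\cL\eta+\tfrac14\eta\big)+2\epsilon|\nabla\eta|^2>2\epsilon|\nabla\eta|^2.\qedhere
\]
\end{proof}

The first two steps of the next proof follow Wang's argument in \cite[Section 4]{Wa}, with slices in place of her graphical regions.

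\begin{proof}[Proof of Theorem \ref{SliceThm}]
Take $m$ and $a_i$ from Proposition \ref{SliceProp}. We must show that $m\le1$, so suppose $m\ge2$. Throughout, $i$ is large. The set $\Gamma_{a_i}\cap\bar B_{40}$ has $m$ components, all $C^1$-close to one model curve. Each of them meets $B_7$ in a connected set, which we call a \emph{strand} at height $a_i$. The boundary of the surface
$$
W_i=M\cap\set{|\yY|<7,\ a_i\le z\le a_{i+1}}
$$
consists of $m$ lower strands, at height $a_i$, and $m$ upper strands, at height $a_{i+1}$.

\smallskip
\emph{Step 1. Each component $V$ of $W_i$ has equally many lower and upper strands.}
Fix a radial function $f\in C^1_c(B_7)$ with $f\ge0$ and $f=1$ on $B_2$. By Proposition \ref{SliceProp}, the integral of $f|\nabla z|$ over a strand at height $a_i$ is $\kappa+o(1)$ as $i\to+\infty$. Here $\kappa=\int_\gamma f>0$ is the same for all limits $\gamma$. Let $V$ have $n^-$ lower and $n^+$ upper strands. The divergence theorem on $V$ and \eqref{TiltEqn} give
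$$
\kappa\,|n^+-n^-|\le\int_{Q(a_i,7)}|\dive(f\nabla z)|+o(1)=o(1),
$$
uniformly in $V$. So $n^+=n^-$ for large $i$.

\smallskip
\emph{Step 2. No component $V$ of $W_i$ has two upper strands.}
Suppose that $\alpha_1$ and $\alpha_2$ are two such strands, and let $b=a_{i+1}$. We construct two closed curves in $M$ that cross exactly once.

If $\alpha_1$ is closed, let $\beta=\alpha_1$. Otherwise extend $\alpha_1$ to a component of $\Gamma_b\cap\bar B_{40}$, join its two endpoints to $\partial M$ by Lemma \ref{DescentLem}, and close up along $\partial M$ to obtain $\beta$. At any point of the two added paths where $z\ge a_i$, we have $z>b/4$ and hence $|\yY|>40/4-3=7$. So in both cases $\beta$ is a closed curve in $M\cap\set{z\le b}$ that meets $W_i$ only in $\alpha_1$, which it traverses once.

Now choose points $\pP_1\in\alpha_1$ and $\pP_2\in\alpha_2$, and join them by a path through the interior of $V$. Apply Step 1 successively to $W_{i+1},W_{i+2},\dots$. It shows that each $\pP_j$ is the initial point of a path that goes to infinity in $M\cap\set{z>b}$. Because $M$ is a half-open annulus, these two paths can be joined to each other far out, away from the compact set $\beta$. The resulting closed curve meets $\beta$ only at $\pP_1$, where it passes from one side of $\alpha_1$ to the other. But any two closed curves in an annulus have intersection number $0$ modulo $2$. This contradiction proves Step 2.

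\smallskip
\emph{Step 3. Conclusion.}
Choose $i_0$ so that Steps 1 and 2 hold for all $i\ge i_0$. Then each component of $W_i$ has either no strands, or exactly one lower and one upper strand. Stacking the components of the second kind, we obtain $m$ distinct components $N_1,\dots,N_m$ of $M\cap\set{|\yY|<7,\ z\ge a_{i_0}}$, each containing exactly one strand at every height $a_i$, $i\ge i_0$. Along a subsequence, the strands of $N_1$ and of $N_2$ converge to the same model curve in $B_7$, and this curve meets $B_2$. That contradicts Lemma \ref{AvoidLem}.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{MainSec}
It remains to pass from the slices to the flow $M_t=\sqrt{-t}\,M$. This flow has bounded area ratios, and its boundary shrinks to the origin as $t\to0^-$. So item \eqref{Reg} of Proposition \ref{KnownProp} can be used at every unit vector.

\begin{proof}[Proof of Theorem \ref{MainThm}]
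Let $\vV$ be a unit vector and let $\tau_k\to+\infty$. Choose $i_k$ with $2^{i_k}\le\tau_k<2^{i_k+1}$. We have shown that $m\le1$ in Proposition \ref{SliceProp}. So, after passing to a subsequence, $\sigma_{a_{i_k}}\to\cH^1\lfloor\gamma$, where $\gamma$ is empty, a line, or $\mathbb{S}^1$ according to the three cases of Theorem \ref{SliceThm}.

Let $\lambda>0$, $f\in C^1_c(\Real^2)$ and $\chi\in C_c(\Real)$. Since $1=|\nabla z|^2+u^2$, the coarea formula and \eqref{TiltEqn} give
$$
\int_Mf(\yY)\,\chi(z-\lambda\tau_k)=\int_\Real\chi(s-\lambda\tau_k)\,\sigma_s(f)\,ds+o(1).
$$
By \eqref{SlowEqn} the right side tends to $\int_\Real\chi\cdot\int_\gamma f$. Thus, for every $\lambda>0$, the surfaces $M-\lambda\tau_k\vV$ converge as Radon measures to $S=\gamma\times\Real$ with multiplicity one. Taking $\lambda=(-t)^{-1/2}$, we see that for every $t<0$,
\begin{equation}\label{BlowupEqn}
\tau_k\big(M_{t/\tau_k^2}-\vV\big)=\sqrt{-t}\,(M-\lambda\tau_k\vV)\to\sqrt{-t}\,S.
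\end{equation}

Suppose that case \eqref{CircleCase} of Theorem \ref{SliceThm} occurs for some $\vV$. Then $S=\Real_\vV\times\mathbb{S}^1$, and the convergence in \eqref{BlowupEqn} is smooth by Proposition \ref{KnownProp}. Setting $t=-1$, we find that every sequence $\tau_k\to+\infty$ has a subsequence along which $M-\tau_k\vV\to\Real_\vV\times\mathbb{S}^1$ in $C^\infty_{loc}(\Real^3)$. This proves item \eqref{Cylinder}.

Otherwise $S$ is a plane or is empty for every $\vV$. By Proposition \ref{KnownProp}, $M_t$ then converges smoothly with multiplicity one, as $t\to0^-$, near every point of the unit sphere. Since $M_{\lambda^2t}=\lambda M_t$, the same is true near every point of $\Real^3\setminus\set{\oO}$, and the limit is invariant under dilations. The limit is a smooth properly embedded surface in $\Real^3\setminus\set{\oO}$. It is nonempty, because $M$ is connected and unbounded, so that $M_t$ meets the unit sphere for all $t$ near $0$. It is therefore a regular cone, and item \eqref{RegCone} holds.
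\end{proof}

\appendix
\section{}\label{GBApp}
To keep the paper self-contained, we prove the genus zero case of Ilmanen's local Gauss--Bonnet estimate \cite[Theorem 3]{IlmanenSing} in the form used above. The argument is his.

\begin{lem}\label{GBLem}
There is a universal constant $C$ such that, for every nonnegative $\psi\in C^\infty_c(\Real^3)$ that vanishes near $\partial M$,
$$
\int_M|A|^2\psi^2\le2\int_MH^2\psi^2+C\int_M\big(|D\psi|^2+\psi|D^2\psi|\big).
$$
\end{lem}
\begin{proof}
Let $\phi=\psi^2$, and let $s>0$ be a regular value of $\phi|_M$. Then $\Omega_s=M\cap\set{\phi\ge s}$ is a compact surface of genus zero. If it has $n$ boundary curves, its Euler characteristic is at least $-n$. Let $\kK$ be the curvature vector of $\partial\Omega_s$ in $\Real^3$. Fenchel's theorem gives $2\pi n\le\int_{\partial\Omega_s}|\kK|$. By the Gauss--Bonnet formula, the Gauss curvature $K$ therefore satisfies
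\begin{equation}\label{GBEqn}
-\int_{\Omega_s}K\le2\pi n+\int_{\partial\Omega_s}|\kK|\le2\int_{\partial\Omega_s}|\kK|.
\end{equation}
Differentiating $\phi=s$ twice along $\partial\Omega_s$ gives $|\kK\cdot D\phi|\le|D^2\phi|$. Moreover $|\kK\cdot\nN|\le|A|$, and the part of $\kK$ tangent to $M$ is parallel to $\nabla\phi=D\phi-(D\phi\cdot\nN)\nN$. Hence
$$
|\nabla\phi|\,|\kK|\le|\kK\cdot\nabla\phi|+|D\phi||A|\le|D^2\phi|+2|D\phi||A|.
$$
Integrate \eqref{GBEqn} in $s$, and use the coarea formula and $|A|^2=H^2-2K$. This gives
$$
\int_M|A|^2\phi\le\int_M\big(H^2\phi+4|D^2\phi|+8|D\phi||A|\big).
$$
The lemma follows because $8|D\phi||A|\le\frac12|A|^2\psi^2+128|D\psi|^2$.
\end{proof}

\end{document}
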